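\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gdy}{\text{GDY}}
\newcommand{\loss}{\mathbf{L}_{\text{GDY}}}
\newcommand{\wait}{\mathbf{W}_{\text{GDY}}}
\newcommand{\hist}{\mathcal{H}}

\title{A Short Proof of the Greedy Loss Guarantee\\ in Thin Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a matching market with Poisson arrivals, sparse random compatibilities, and agents who perish if they wait too long.
B\"aumler, Bullinger, Kober, and Zhu proved that greedy matching loses at most a fraction $e^{-\eps d/(2\ln 2)}$ of the agents when everybody is willing to wait for $\eps$ time units and compatible partners arrive at rate $d$.
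We give a one-page proof of this theorem.
It consists of computing the expected change of two potentials, and it needs no coupling, stationary distribution, or concentration inequality.
The same computation bounds the loss in every finite market, under every sojourn distribution, by the Laplace transform of that distribution plus an explicit error term.\\
{\bf Keywords:} \texttt{Dynamic matching}, \texttt{greedy algorithm}, \texttt{potential functions}
\end{abstract}

\section{Introduction}

In kidney exchange, ride-sharing, and many other markets, participants show up one at a time and do not wait forever.
The operator of such a market has to decide whether to form pairs at once or to let options accumulate.
A benchmark model for this question is due to \citet{ALG20}.
Agents arrive at rate $m$, any two are compatible with probability $d/m$, and an agent perishes if she is still unmatched after a random sojourn time $X$.
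The \emph{loss} of an algorithm is the fraction of agents who perish.

If $X$ is exponentially distributed, then the \emph{greedy algorithm} $\gdy$, which matches each newcomer immediately whenever it can, has a loss of order $1/d$.
The main theorem of \citet{BBKZ22} shows that this poor performance disappears once very short sojourns are ruled out.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
If every agent is willing to wait for $\eps$ time units, then $\gdy$ loses at most a fraction $e^{-\eps d/(2\ln 2)}$ of the agents in a large market.
\end{theorem}

The original proof follows a single agent and shows that, with high probability, the pool of waiting agents remains small throughout her stay.
Since the pool size is not a Markov process, this takes several steps.
The market is coupled with one in which nobody perishes, and the tail of the stationary distribution of the latter is estimated.
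A gambler's ruin estimate and a union bound extend the result from one instant to a time interval.
A Chernoff bound, Mecke's equation, and a rescaling of time complete the argument.

We avoid these steps by accounting for all agents at once.
Each waiting agent carries a weight that grows exponentially and reaches~$1$ at the moment she would perish.
As long as the pool is small, matches remove weight at least as fast as it grows.
When the pool is too large, the shortfall is at most proportional to the number of surplus agents.
It therefore suffices to bound the \emph{average} surplus, which a quadratic potential does in a few lines.
The argument never uses the shape of the sojourn distribution, so it proves more.

\begin{theorem}[Informal version of Theorem~\ref{thm:finite}]
Under any sojourn distribution, $\gdy$ loses at most a fraction $\E[e^{-dX/(2\ln 2)}]$ of the agents, up to an error that vanishes as $m\to\infty$, uniformly in the time horizon.
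\end{theorem}

\section{Related Literature}

We discuss earlier work on the model and then the origin of our tools.

\subsection{Dynamic Matching Markets}

\citet{AAGK17} analyze greedy matching when agents never perish, and \citet{ALG20} treat exponential sojourn times.
In both cases the pool size is a Markov chain.
The closest work to ours is that of \citet{BBKZ22}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of.
We use none of its lemmas, but we do take its intuition: the pool tends to shrink once its size exceeds $m\ln 2/d$, perishing only reinforces this tendency, and below this size each waiting agent is matched at rate at least $d/(2\ln 2)$.
Our contribution is a shorter way to turn this intuition into a proof.

\subsection{Potential Functions and Impatient Agents}

Deducing a moment bound from the drift of a quadratic function is the classical Foster--Lyapunov method \citep[see, e.g.,][]{MeTw93}, and Lemma~\ref{lem:pool} is an instance of it.
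In matching markets with finitely many types, drift arguments are used by \citet{KAG25} and, with exponentially distributed patience, by \citet{HWX26}.

General patience distributions are commonly handled through fluid limits, see \citet{GRZ08} for processor sharing and \citet{ADSW25} for matching.
Recording the remaining patience of every waiting agent, as we do, is standard in such work.
We need only one exponentially weighted sum of these times and no fluid limit.

\section{Model}\label{sec:model}

We work in the model of \citet{BBKZ22}.

\subsection{Matching Markets}

Fix a \emph{degree parameter} $d>0$, an arrival rate $m>d$, and a horizon $T>0$.
The market starts empty, and agents $v_1,v_2,\dots$ arrive at the times $t_1<t_2<\dots$ of a Poisson process of rate~$m$.
Agent $v_i$ has a (maximum) \emph{sojourn time} $X_i$ and the \emph{deadline} $\tau_i=t_i+X_i$.
The $X_i$ are independent copies of a random variable $X$ with values in $[0,\infty]$.
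Each pair of agents is compatible with probability $d/m$, independently of other pairs.
Arrivals, sojourn times, and compatibilities are mutually independent.

Under $\gdy$, a newcomer who is compatible with some waiting agent is matched with a uniformly random such agent, and both leave.
Otherwise, she joins the \emph{pool}.
An agent who is still in the pool at her deadline leaves it and \emph{perishes}.\footnote{If $X_i=0$ and $v_i$ finds no partner, we let her first join and then perish, as two consecutive events. Almost surely, no arrival coincides with the deadline of an earlier agent.}
We write $Z_t$ for the pool after all events at time $t$, $z_t$ for its size, and $N_t$ for the number of agents who have perished by time~$t$.

Let $\hist_i$ be the history just before $v_i$ is processed.
It consists of $t_1,\dots,t_i$ and of the sojourn times, mutual compatibilities, and matches of $v_1,\dots,v_{i-1}$.
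Put $q=1-d/m$.
Given $\hist_i$, a newcomer $v_i$ who finds $z$ agents in the pool joins it with probability $q^z$.
By symmetry, she is matched with any particular one of them with probability $(1-q^z)/z$.

\subsection{Objectives}

The \emph{loss} until time $T$ and its large market limit are
\[
\loss(m,T)=\frac{\E[N_T]}{mT}\qquad\text{and}\qquad \loss=\limsup_{m,T\to\infty}\loss(m,T).
\]
The \emph{average waiting time} is $\wait(m,T)=\frac1{mT}\,\E\int_0^T z_t\,dt$.

\section{Analysis of the Greedy Algorithm}

We first prove the loss guarantee and then record two by-products.

\subsection{Loss Guarantee of the Greedy Algorithm}\label{sec:proof}

Our goal is the following result.
Its original statement assumes $d\ge 2$, which we do not need.

\begin{theorem}[{\citealp[Theorem~4.1]{BBKZ22}}]\label{thm:main}
Let $\eps>0$ and suppose that $\p(X<\eps)=0$. Then, for every $d>0$,
\[
\loss\le e^{-\frac{\eps d}{2\ln 2}}.
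\]
\end{theorem}

We derive it from a bound for finite markets.

\begin{theorem}\label{thm:finite}
Let $0<\lambda<\frac{d}{2\ln 2}$ and put $\gamma=1-2e^{-d/(2\lambda)}>0$.
Then, for every sojourn distribution, every $m>d$, and every $T>0$,
\[
\loss(m,T)\le \E\big[e^{-\lambda X}\big]+\frac{\lambda}{2\gamma m}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once.
If $X\ge\eps$ almost surely, then $\E[e^{-\lambda X}]\le e^{-\lambda\eps}$.
Since $\gamma$ depends on neither $m$ nor $T$, we get $\loss\le e^{-\lambda\eps}$, and we let $\lambda$ increase to $d/(2\ln2)$.

\subsubsection{Outline of the Proof of Theorem~\ref{thm:finite}}

Fix $\lambda$ and $\gamma$ as in the theorem, and define
\[
\varphi=\E\big[e^{-\lambda X}\big],\qquad K=\frac{m}{2\lambda},\qquad y_t=\max\{z_t-K,\,0\}.
\]
We call $y_t$ the \emph{surplus}.
Lemma~\ref{lem:pool} shows that the average surplus is bounded independently of~$m$, and Lemma~\ref{lem:weight} bounds the loss in terms of the surplus.

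The threshold $K$ enters through two inequalities.
First, $q^K\le e^{-dK/m}=(1-\gamma)/2$, so
\begin{equation}\label{eq:above}
2q^z-1\le-\gamma\qquad\text{for } z\ge K.
\end{equation}
Second, the function $z\mapsto 1-q^z$ is increasing and concave, vanishes at $0$, and exceeds $1/2$ at $K$, so
\begin{equation}\label{eq:below}
1-q^z\ge\frac{\min\{z,K\}}{2K}=\frac{\lambda}{m}\min\{z,K\}\qquad\text{for } z\ge0.
\end{equation}

Both lemmas use the standard fact that Poisson arrivals see time averages.
Suppose that the arrival of $v_i$ changes some quantity by $\Delta_i$, and that $g_t$ is determined by the history up to time $t$. Then,
\begin{equation}\label{eq:poisson}
\E[\Delta_i\mid\hist_i]\le g_{t_i-}\ \text{ for all } i
\qquad\text{implies}\qquad
\E\sum_{i:\,t_i\le T}\Delta_i\le m\,\E\int_0^T g_t\,dt.
\end{equation}
The precise statement and its short proof are in Appendix~\ref{app:aux}.

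\subsubsection{Pool Size Bound}

Our first potential is the squared surplus.

\begin{lemma}\label{lem:pool}
We have $\displaystyle \E[y_T^2]+2\gamma m\,\E\int_0^T y_t\,dt\le mT$.
\end{lemma}

\begin{proof}
Consider a newcomer who finds pool size $z$ and surplus $y$.
Afterwards, the squared surplus is at most $(y+1)^2$ if she joins the pool, and at most $(y-1)^2$ if she is matched.
Its expected change is therefore at most
\[
q^z(2y+1)+(1-q^z)(-2y+1)=1+2y\,(2q^z-1)\le 1-2\gamma y.
\]
The last step is trivial for $y=0$ and follows from \eqref{eq:above} for $y>0$.
Perishing never increases the surplus, and $y_0=0$.
Hence, \eqref{eq:poisson} gives $\E[y_T^2]\le m\,\E\int_0^T(1-2\gamma y_t)\,dt$.
\end{proof}

\subsubsection{Loss Bound}

At time $t$, give each agent $v_i$ in the pool the \emph{weight} $e^{-\lambda(\tau_i-t)}\in[0,1]$, where $e^{-\infty}=0$.
This would be her probability of perishing if she were matched at the constant rate $\lambda$.
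The weight of the pool is
\[
S_t=\sum_{v_i\in Z_t}e^{-\lambda(\tau_i-t)}\le z_t,
\]
and our second potential is $N_t+S_t$.

\begin{lemma}\label{lem:weight}
We have $\displaystyle \E[N_T]\le \varphi m\,\E\int_0^T q^{z_t}\,dt+\lambda\,\E\int_0^T y_t\,dt$.
\end{lemma}

\begin{proof}
The potential $N_t+S_t$ starts at $0$ and grows at rate $\lambda S_t$ between events.
It does not change when an agent perishes, because her weight at that moment is exactly~$1$.

Consider a newcomer who finds pool size $z$, surplus $y$, and pool weight $S$.
With probability $q^z$ she joins, and she then adds an expected weight of $\varphi$.
If $z>0$, the expected weight that she removes by being matched is
\[
\frac{1-q^z}{z}\,S\;\ge\;\frac{\lambda}{m}\cdot\frac{z-y}{z}\,S\;\ge\;\frac{\lambda}{m}\,(S-y).
\]
Here, we used \eqref{eq:below} with $\min\{z,K\}=z-y$, and then $S\le z$.
If $z=0$, she removes nothing and $S=y=0$.
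In both cases, she changes the potential by at most $\varphi q^z-\frac\lambda m(S-y)$ in expectation.
By \eqref{eq:poisson},
\[
\E[N_T+S_T]\le\E\int_0^T\Big(\lambda S_t+\varphi m q^{z_t}-\lambda(S_t-y_t)\Big)\,dt.
\]
The terms $\lambda S_t$ cancel, and $S_T\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:pool}, $\E\int_0^T y_t\,dt\le T/(2\gamma)$.
Inserting this and $q^{z_t}\le1$ into Lemma~\ref{lem:weight} gives $\E[N_T]\le\varphi mT+\lambda T/(2\gamma)$.
Now divide by $mT$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
\citet{BBKZ22} note that their theorem allows each agent to have her own sojourn distribution.
So does our proof: if the $X_i$ are independent but not identically distributed, take $\varphi=\sup_i\E[e^{-\lambda X_i}]$.

\subsection{A Sharper Constant and the Waiting Time}

The estimate $q^{z_t}\le 1$ ignores that many agents never join the pool.
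Counting them saves a factor of almost~$2$ when the loss is small.

\begin{corollary}\label{cor:sharp}
For an arbitrary sojourn distribution, let $\varphi_*=\E[e^{-dX/(2\ln2)}]$. Then,
\[
\loss\le\frac{\varphi_*}{2-\varphi_*}
\qquad\text{and}\qquad
\limsup_{m\to\infty}\ \sup_{T>0}\ \wait(m,T)\le\frac{\ln 2}{d}.
\]
\end{corollary}

\begin{proof}
Keep $\lambda$ fixed for now.
The sum $z_t+N_t$ changes only at arrivals, with expected change $2q^z-1$ at pool size $z$.
Applying \eqref{eq:poisson} to this sum and to its negative gives
\[
2m\,\E\int_0^Tq^{z_t}\,dt=mT+\E[N_T]+\E[z_T].
\]
By Lemma~\ref{lem:pool}, $\E[z_T]\le K+\E[y_T]\le K+\sqrt{mT}$.
Thus, Lemmas~\ref{lem:pool} and~\ref{lem:weight} yield
\[
\loss(m,T)\le\frac\varphi2\left(1+\loss(m,T)+\frac1{2\lambda T}+\frac1{\sqrt{mT}}\right)+\frac{\lambda}{2\gamma m}.
\]
Letting $m,T\to\infty$ and rearranging, we obtain $\loss\le\varphi/(2-\varphi)$.
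Moreover, $z_t\le K+y_t$ and Lemma~\ref{lem:pool} give $\wait(m,T)\le\frac1{2\lambda}+\frac1{2\gamma m}$.
Both claims follow as $\lambda$ increases to $d/(2\ln 2)$, since $\varphi\to\varphi_*$ by dominated convergence.
\end{proof}

\section{Discussion and Conclusion}

The loss guarantee of the greedy algorithm follows from two drift computations, which also show how the sojourn distribution enters the bound.
If $X$ is exponential with mean~$1$, Corollary~\ref{cor:sharp} gives $\loss\le\ln2/(d+\ln2)$, which implies the upper bound $\ln 2/d$ of \citet{ALG20}.
If $X=1$, it gives $\loss\le(\frac12+o(1))\,e^{-d/(2\ln2)}$ as $d\to\infty$.
This is the value predicted heuristically by \citet[Section~7.1]{BBKZ22}.
We do not prove a matching lower bound.

Our proof is short because it controls only averages over time and over agents.
This is all that the loss requires.
The original argument also shows that the pool stays small with high probability, and it bounds the risk of an agent arriving at a given time.
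We do not recover these intermediate results.
It would be interesting to know whether similar weights explain the apparent equality of the losses of greedy and patient matching that \citet{BBKZ22} observe under constant sojourn times.

\appendix

\section{Auxiliary Statement}\label{app:aux}

We justify \eqref{eq:poisson}, a well-known property of Poisson arrivals \citep[cf.][]{Wolf82}.
Let $a$ be the number of arrivals in $[0,T]$.
The \emph{history up to time $t$} consists of the arrival times, sojourn times, mutual compatibilities, and matches of the agents who have arrived by time $t$, as they stand at that time.
It is independent of the arrival process after~$t$.

\begin{lemma}
Let $(g_t)$ be right-continuous with left limits, with $g_t$ determined by the history up to time $t$, and let $\Delta_1,\Delta_2,\dots$ be random variables.
Suppose that, for some constant $C$, we have $|g_t|\le C(1+a)$ for $t\le T$ and $|\Delta_i|\le C(1+a)$ for $i\le a$.
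Then \eqref{eq:poisson} holds.
\end{lemma}

The hypotheses hold in each of our applications, because $0\le S_t,y_t\le z_t\le a$.

\begin{proof}
All sums and integrals below are bounded in absolute value by a constant multiple of the integrable variable $(1+a)^2$.
Since $\hist_i$ determines whether $t_i\le T$, conditioning term by term gives
\[
\E\sum_{t_i\le T}\Delta_i\le\E\sum_{t_i\le T}g_{t_i-}.
\]
For $n\ge1$, let $s_k=kT/n$ and put $g^n_t=g_{s_k}$ for $t\in(s_k,s_{k+1}]$.
The number of arrivals in this interval has mean $mT/n$ and is independent of $g_{s_k}$.
Hence,
\[
\E\sum_{t_i\le T}g^n_{t_i}=m\,\E\int_0^Tg^n_t\,dt.
\]
As $n\to\infty$, we have $g^n_t\to g_{t-}$ for every $t\in(0,T]$, and $g_{t-}=g_t$ for all but countably many $t$.
Dominated convergence gives $\E\sum_{t_i\le T}g_{t_i-}=m\,\E\int_0^Tg_t\,dt$, as required.
\end{proof}

\end{document}
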